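\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Nex}{N_{\rm ex}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Dissipative Preparation of Stationary Long-Range Crystalline Order\\
in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that short-ranged, translation-invariant dissipation can turn a uniform
Bose-Einstein condensate into a permanent crystal without losing atoms. Atoms are
removed at a momentum-dependent rate and put back locally, in such a way that the
hierarchy of correlation functions of the ideal gas closes exactly at any density,
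with all quantum jumps included. The gas converges to a fully condensed state whose
Bragg peaks are proportional to the atom number, such as a stripe pattern or a
body-centered cubic crystal at a random position. In a box of side $L$ the
relaxation time scales as $L^2$, $L^2\ln L$, and $L^3$ in one, two, and three
dimensions, with matching upper and lower bounds. With a small background scattering
rate and sufficiently fast dissipation, the order is reached from every initial state
and survives Rydberg-dressed interactions indefinitely. Long-range order also results
from bilinear jump operators, and from jump operators of strictly finite range.
\end{abstract}

\maketitle

A crystal differs from a liquid in the range of its density correlations. The pair
correlation function may oscillate in both, but only in a crystal do the oscillations
extend over the whole sample and produce Bragg peaks that grow with the number of
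particles. In a closed system such order is selected by the energy. In a Bose gas it
can coexist with condensation, as it does in supersolids~\cite{Boninsegni}.

An open system can instead acquire order from its environment, if the coupling is
engineered so that the desired state is dark~\cite{Diehl08,Kraus,Verstraete}. For
instance, local number-conserving jumps pump lattice bosons into a uniform
Bose-Einstein condensate (BEC)~\cite{Diehl08,Kraus}. The time that this takes is harder
to determine than the final state. For hard-core lattice bosons without a Hamiltonian,
Caspar \emph{et al.} found closed equations for the correlations and extracted the
relaxation time numerically~\cite{Caspar}. For related measurement-and-feedback
protocols, Feldmeier \emph{et al.} solved the one-particle problem and supported its
many-body extension by a quasiparticle argument and simulations~\cite{Feldmeier}.

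Spontaneous density modulations of open Bose gases have been obtained within
mean-field theory on lattices~\cite{Diehl10,Wang}. In the continuum they are produced
by light-mediated forces that extend over the whole
cloud~\cite{Ostermann,Mivehvar}, as observed in a ring cavity~\cite{Schuster}.
Otterbach and Lemeshko proposed to let dissipation itself create the order, by making
the modes near a nonzero momentum almost dark in a Rydberg-dressed BEC~\cite{OL}. Using
Hartree-Fock-Bogoliubov theory for the trajectories without quantum jumps, they found
oscillations of finite range in the pair correlation function. This order is
transient. The density drops about twentyfold while it forms, and the steady state is
the vacuum.

Here we prove that momentum-dependent dissipation produces stationary, long-range
crystalline order once the scattered atoms are suitably recycled. We treat the full
master equation, without post-selection or a mean-field approximation. The jump
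operators are short-ranged, conserve the atom number, and single out no position.
For the ideal gas we obtain the steady state and the preparation time at any density
and size. For interacting atoms we give an error bound that is uniform in time.
To our knowledge, this is the first proof that short-ranged dissipation can
crystallize a Bose gas in the continuum.

We consider $N\ge2$ spinless bosons in a periodic cube of side $L$ in $d\le3$
dimensions, with ($\hbar=1$)
\begin{equation}
H=\sum_k\frac{k^2}{2m}\,n_k+\sum_{\alpha<\beta}V(x_\alpha-x_\beta).
\end{equation}
Here $n_k=\Phi_k^\dagger\Phi_k$ is the occupation of the plane wave $k$, and
$0\le V\le V_0$. The Rydberg-dressed potential $C_6/(r^6+R_c^6)$~\cite{Henkel,OL} has
$V_0=C_6/R_c^6$.

The crystal is specified by $M$ dark momenta $k_1,\dots,k_M$, with $2\le M\le d+1$,
which are allowed by the box and are affinely independent. The latter condition has two
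consequences: the vectors $G_{ij}=k_i-k_j$ with $i\ne j$ are all distinct, and different
$N$-atom Fock states of the dark modes have different total momenta. Two opposite
momenta will give stripes, and the vertices of a regular tetrahedron will give a
body-centered cubic lattice. We fix $\kappa$ such that $|G_{ij}|\ge4\kappa$ and
$|k_j|\ge2\kappa$, assume $\lambda\equiv\kappa L/2\pi\ge2$, and call the ball
$B_j=\{k:|k-k_j|<\kappa\}$ the $j$th valley.

A quantum jump at $x$ removes one atom and returns it to a wave packet in one of the
valleys. The two steps involve the operators
\begin{align}
a_{j\mu}(x)&=L^{-d/2}\sum_k g_{j\mu}(k)\,e^{ik\cdot x}\,\Phi_k,\nonumber\\
b_j(x)&=\sum_k u_j(k)\,e^{ik\cdot x}\,\Phi_k .
\label{ab}
\end{align}
Let $\chi$ be a smooth nonincreasing function that equals $1$ on $[0,1/2]$ and $0$ on
$[1,\infty)$. We take $u_j(k)=Z^{-1/2}\chi(|k-k_j|/\kappa)$, where
$Z\sim\lambda^d$ normalizes the distribution $p_j(k)=u_j(k)^2$, so that
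$[b_j(x),b_j^\dagger(x)]=1$. With the mixing angles
$\vartheta_j=\frac\pi2\chi(|k-k_j|/2\kappa)$ and $\vartheta=\sum_j\vartheta_j$, the
removal amplitudes are
\begin{align}
g_{j\mu}&=\sqrt\gamma\,\sin\vartheta_j\,\frac{(k-k_j)_\mu}{\kappa},
\qquad \mu=1,\dots,d,\nonumber\\
g_{j0}&=\sqrt{\gamma/M}\,\cos\vartheta,\qquad g_{j,d+1}=\sqrt{\eta/M}.
\label{g}
\end{align}
All these functions are smooth and are constant at large $k$. The operators (\ref{ab})
therefore act within a distance of order $1/\kappa$ from $x$, with tails that fall off
faster than any power.

The rate for sending an atom from momentum $k$ to valley $j$ is
$\Gamma_j(k)=\sum_\mu|g_{j\mu}|^2\equiv\Gamma_j^0(k)+\eta/M$, and the total rate is
$\Gamma=\sum_j\Gamma_j=\Gamma^0+\eta$. Inside $B_j$ one has
$\Gamma^0=\Gamma^0_j=\gamma|k-k_j|^2/\kappa^2$, while outside the valleys
$\gamma\le\Gamma^0\le4\gamma$. The momenta $k_j$ are thus exactly dark when the
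background rate $\eta\ge0$ vanishes.

The dynamics is solvable because of the way in which the atom is put back. We use the
jump operators
\begin{equation}
J_{j\mu\xi}(x)=R_{j\xi}(x)\,a_{j\mu}(x),\quad
R_{j\xi}=b_j^\dagger\,(b_j^\dagger b_j+1)^{-\frac12+i\xi},
\label{J}
\end{equation}
where the real number $\xi$ has the Lorentzian distribution
$C(\xi)=[2\pi(\xi^2+1/4)]^{-1}$. On the mode $b_j(x)$ one has
$R\ket n=(n+1)^{i\xi}\ket{n+1}$, so $R$ is the Susskind-Glogower shift~\cite{SG}
combined with a random phase, and $R^\dagger R=1$. The density operator obeys
\begin{align}
\dot\varrho={}&-i[H,\varrho]-\tfrac12\Big\{\sum_k\Gamma(k)n_k,\varrho\Big\}\nonumber\\
&+\sum_{j,\mu}\int\! dx\,d\xi\;C(\xi)\,J_{j\mu\xi}(x)\,\varrho\,J^\dagger_{j\mu\xi}(x).
\label{ME}
\end{align}
The first line describes momentum-dependent damping of the kind used in
Ref.~\cite{OL}, here imposed on single atoms. The second line restores the atoms.
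Equation~(\ref{ME}) is of Lindblad form, conserves $N$, and is invariant under all
translations. The jump rate per atom is at most $4\gamma+\eta$ for any $L$, so the
dissipator is bounded at fixed $N$.

In order to solve Eq.~(\ref{ME}), we first determine how recycling acts on an observable,
$\cT(O)=\int d\xi\,C(\xi)R_\xi^\dagger OR_\xi$. For $s\ge0$, the only nonzero matrix
elements of $O=b^{\dagger p}b^{p+s}$ are $\bra nO\ket{n+s}=(n)_p\sqrt{(n+s)!/n!}$, where
$(n)_p=n(n-1)\cdots(n-p+1)$. The shift replaces $n$ by $n+1$. Since
$\int d\xi\,C(\xi)e^{i\xi y}=e^{-|y|/2}$, the phase average contributes the factor
$\sqrt{(n+1)/(n+s+1)}$, which cancels the change of the square root. Hence
$\bra n\cT(O)\ket{n+s}=(n+1)_p\sqrt{(n+s)!/n!}$. Using $(n+1)_p=(n)_p+p\,(n)_{p-1}$ and
taking adjoints, we find
\begin{equation}
\cT(b^{\dagger p}b^q)=b^{\dagger p}b^q+\min(p,q)\,b^{\dagger\,p-1}b^{q-1}.
\label{key}
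\end{equation}
In particular, $\cT(b^\dagger b)=b^\dagger b+1$ while $\cT(b)=b$. An atom is added, but
the mean field is neither amplified nor damped.

In the Heisenberg picture the dissipator can be written as
\begin{equation}
\cD(O)=\cD_{\rm loss}(O)+\sum_{j,\mu}\int\! dx\;
a^\dagger_{j\mu}\,[\cT_{j,x}(O)-O]\,a_{j\mu},
\label{Heis}
\end{equation}
where $\cD_{\rm loss}$ is ordinary one-body loss at the rate $\Gamma(k)$. Let $O$ be
normally ordered, with $r$ creation and $r$ annihilation operators. Then so is
$\cD_{\rm loss}(O)$. Expanding $O$ in $b_j(x)$ and the modes orthogonal to it, we see
from Eq.~(\ref{key}) that the bracket has $r-1$ operators of each kind. For $V=0$ the
$r$-body correlations therefore obey a closed linear equation for every $r$, at any
density (for other closed hierarchies see Refs.~\cite{Zunkovic,Caspar}). For $r=1$ we
have $\cT_{j,x}(n_k)=n_k+p_j(k)$, and thus
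\begin{gather}
\cD\Big(\sum_kf(k)\,n_k\Big)=\sum_k(\cA f)(k)\,n_k,\nonumber\\
(\cA f)(k)=\sum_j\Gamma_j(k)\Big[\sum_qp_j(q)f(q)-f(k)\Big].
\label{rate}
\end{gather}
This is a random walk of the type that describes subrecoil cooling of a single
atom~\cite{Aspect,Bardou}. Here it is exact for a degenerate gas.

We now set $V=\eta=0$, and restore both below. Let $\Nex$ be the number of atoms outside
the dark modes, and let $\nu=\av{\Nex}/N$. We define
\begin{equation}
\tau=\frac{\kappa^2}{\gamma}\sum_{q\ne0}\frac{\chi^2(|q|/\kappa)}{q^2}
\simeq\frac1\gamma\times
\begin{cases}
\pi^2\lambda^2/3,&d=1,\\
2\pi\lambda^2\ln\lambda,&d=2,\\
4\pi\lambda^3\int_0^1\chi^2,&d=3,
\end{cases}
\label{tau}
\end{equation}
where the asymptotic forms hold for large $\lambda$. Let $\theta(k)=0$ on the dark modes
and $\theta(k)=\tau+1/\Gamma^0(k)$ otherwise. Then
$\sum_qp_j(q)\theta(q)=(1-1/Z)\tau+\tau/Z=\tau$, so $\cA\theta=-1$ on every mode that is
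not dark. Moreover, the $2d$ smallest momenta in Eq.~(\ref{tau}) give
$\tau\ge2\lambda^2/\gamma$, while $1/\Gamma^0\le\lambda^2/\gamma$ off the dark modes.
The operator $\Theta=\sum_k\theta(k)n_k$ consequently satisfies
\begin{equation}
\frac{d}{dt}\av\Theta=-\av{\Nex},\qquad \tau\Nex\le\Theta\le\tfrac32\tau\Nex .
\label{Lyap}
\end{equation}
Integrating, we obtain for every initial state
\begin{equation}
\tfrac23\,\nu(0)\,e^{-t/\tau}\le\nu(t)\le\tfrac32\,\nu(0)\,e^{-2t/3\tau}.
\label{nu}
\end{equation}
Up to a factor of $3/2$, the relaxation time is therefore $\tau$, whatever the density.
Its dependence on $L$ is the one found numerically for the uniform lattice condensate of
Ref.~\cite{Caspar}.

Condensation alone does not imply a crystal, since all atoms could end up in one plane
wave. To see how they are shared, we divide momentum space into cells. Each valley is one
cell, with occupation $N_j$, and each remaining momentum is a cell of its own. The
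isometry $R_{j\xi}$ raises $N_j$ by one and commutes with all other cell occupations. For
any bounded function $h$ of these occupations, Eq.~(\ref{Heis}) then gives
\begin{equation}
\cD(h)=\sum_{j,k}\Gamma_j(k)\,n_k\,(h_{k\to j}-h),
\label{cells}
\end{equation}
where $h_{k\to j}$ is $h$ evaluated with one atom moved from the cell of $k$ to $B_j$.
For $k\in B_i$ the term $j=i$ vanishes, and the other terms have $\Gamma_j(k)=\eta/M$.
The right-hand side thus depends on the cell occupations only. Their joint distribution
evolves exactly as for $N$ independent classical particles, and at $\eta=0$ no atom ever
leaves a valley.

For a uniform BEC at rest, each atom chooses each valley with probability $1/M$, so the
final valley populations are multinomial. Because the dark Fock states have distinct
total momenta, their multinomial mixture is the translation average
\begin{gather}
\varrho_\infty=\int\frac{dX}{L^d}\,\big(\ket{\varphi_X}\bra{\varphi_X}\big)^{\otimes N},
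\nonumber\\
\varphi_X(x)=\frac{1}{\sqrt{ML^d}}\sum_{j=1}^Me^{ik_j\cdot(x-X)} .
\label{final}
\end{gather}
This is a pure condensate with a periodic density, located at a random position $X$.

To prove convergence to this state, let $\Pi$ project onto $\Nex=0$, and let
$\delta=1-\Tr\Pi\varrho\le N\nu$. The state $\varrho(t)$ commutes with the total momentum,
so $\Pi\varrho\Pi$ is diagonal in the Fock basis. Each diagonal element is at most the
probability of the corresponding valley populations, and this probability increases to
its multinomial value. Hence $\Pi\varrho\Pi\le\varrho_\infty$ and
$\|\varrho_\infty-\Pi\varrho\Pi\|_1=\delta$. The Cauchy-Schwarz inequality gives
$\|\varrho-\Pi\varrho\Pi\|_1\le2\sqrt\delta$. With Eq.~(\ref{nu}) we arrive at our main
result,
\begin{equation}
\|\varrho(t)-\varrho_\infty\|_1\le3\sqrt\delta\le4\sqrt N\,e^{-t/3\tau}.
\label{main}
\end{equation}
The entire many-body state is prepared in a time of order $\tau\ln N$.

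The order shows up in the pair correlation function and in the structure factor
$S(k)=N^{-1}\av{|\sum_\alpha e^{ik\cdot x_\alpha}|^2}$. Averaging
$|\varphi_X(0)\varphi_X(r)|^2$ over $X$ yields
\begin{gather}
g^{(2)}(r)=\frac{N-1}{N}\Big[1+\frac1{M^2}\sum_{i\ne j}\cos(G_{ij}\cdot r)\Big],
\nonumber\\
S(G_{ij})=1+\frac{N-1}{M^2}.
\label{Bragg}
\end{gather}
The oscillations decay neither with distance nor with time, and the Bragg peaks are
extensive in the thermodynamic limit at fixed $\gamma$, $\kappa$, and density. The
one-body correlation function, $M^{-1}\sum_je^{ik_j\cdot r}$, does not decay either. The
steady state thus has both diagonal and off-diagonal long-range order, even for $d=1$.
No relative phase is imposed on the dark modes. The density modulation follows from Bose
statistics, as in the interference of independent condensates~\cite{JY}.

The initial gas need not be at zero temperature. For any initial state, with $n_0$ atoms
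at rest, the final peaks obey
\begin{equation}
S(G_{ij})\ge1+\frac{\av{n_0(n_0-1)}_{t=0}}{M^2N},
\label{thermal}
\end{equation}
so any nonzero condensate fraction suffices for long-range order. This bound and the
three results that follow are proved in the Supplemental Material below.

We next restore the interactions and the background rate. A small $\eta$ is useful,
because it equalizes the valley populations and so removes uniform dark states, such as
the one with all atoms in $k_1$. Let $U=NV_0$, $\eta>0$, and
$s_{ij}=[S(G_{ij})-1]/(N-1)$. For \emph{every} initial state and all $t\ge0$,
\begin{align}
\nu(t)&\le\tfrac32\big[e^{-2t/3\tau}+(\eta+U)\tau\big],\nonumber\\
\big|s_{ij}(t)-M^{-2}\big|&\le2e^{-\eta t}+U/\eta+5\sqrt{\nu(t)} .
\label{robust}
\end{align}
If $0<U\tau\le1$, the choice $\eta=U^{2/3}\tau^{-1/3}$ limits the long-time error of
$s_{ij}$ to $10(U\tau)^{1/3}$. Since $\tau\propto1/\gamma$, any given Rydberg-dressed gas
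is brought arbitrarily close to the Bragg peaks (\ref{Bragg}) by sufficiently fast
dissipation, and it stays there.

The long-range order also survives two substantial changes of the jump operators. In both
cases we take $V=\eta=0$ and start from the uniform BEC. First, one may drop the
saturation factor and the random phase in Eq.~(\ref{J}) and use the bilinear jumps
$J=b_j^\dagger(x)a_{j\mu}(x)$, which have the form introduced in Ref.~\cite{Diehl08}.
We then have no estimate of the time, but the gas still condenses completely into the
dark modes, with
\begin{equation}
S(G_{ij})\ge1+\frac{N-1}{(M+N/Z)^2}.
\label{bilinear}
\end{equation}
The ratio $N/Z$ is of the order of the number of atoms in a volume $\kappa^{-d}$, so these
peaks are extensive at any fixed density.

Second, one may keep Eq.~(\ref{J}) and replace the kernels in Eq.~(\ref{ab}) by kernels of
strictly finite range. Atoms can then pass from one valley to another, and the counting
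argument no longer applies. Nevertheless, the relaxation time retains the scaling
(\ref{tau}), and in the steady state
\begin{equation}
\frac1N\sum_{i\ne j}\big[S(G_{ij})-1\big]
=\frac{N-1}{N}\,\frac{M-1}{M+1}+O(L^{-d/2}).
\label{finite}
\end{equation}

To summarize, recycling the scattered atoms turns the transient order of Ref.~\cite{OL}
into a lossless steady state with true long-range order, reached in a time polynomial in
the system size. The lattice constant and orientation are set by the dark momenta,
whereas the position of the crystal is chosen spontaneously. Our statements about the
thermodynamic limit at fixed $\gamma$ concern the ideal gas. With interactions,
Eq.~(\ref{robust}) requires $\gamma$ to grow with $N$ and $L$, and whether a fixed rate
suffices in three dimensions remains open. We have also not computed the superfluid
response or designed a laser configuration for Eq.~(\ref{J}). Velocity-selective dark
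states~\cite{Aspect} and the deterministic addition of one boson to a mode~\cite{Um} have
been demonstrated separately, and the bilinear jumps offer a simpler starting point for
such a design.

\appendix
\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Arbitrary initial states and interactions}

We prove Eqs.~(\ref{thermal}) and (\ref{robust}). Let $\hat k_1$ and $\hat k_2$ be the
momentum operators of two of the atoms. Define $y_j(k)=\delta_{ij}$ for $k\in B_i$, and
$y_j=\Gamma_j^0/\Gamma^0$ outside the valleys, so that $0\le y_j\le1$. We set
$Y_{ij}=\av{y_i(\hat k_1)\,y_j(\hat k_2)}$ for $i\ne j$.

We first relate $Y_{ij}$ to the Bragg peak. By exchange symmetry, $s_{ij}=\av E$ with
$E=e^{iG_{ij}\cdot(x_1-x_2)}$. Let $P$ project both atoms onto the dark modes. Then
$1-\av P\le2\nu$, and the Cauchy-Schwarz inequality gives
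$|\av E-\av{PEP}|\le2\sqrt{2\nu}$. As the $G_{ij}$ are distinct,
$PEP=\ket{k_i,k_j}\bra{k_j,k_i}$. For bosons this operator has the same expectation value
as the projector onto $\ket{k_i,k_j}$, which equals $y_i(\hat k_1)y_j(\hat k_2)P$.
Therefore, in any state,
\begin{equation}
|s_{ij}-Y_{ij}|\le2\sqrt{2\nu}+2\nu\le5\sqrt\nu .
\label{Sbragg}
\end{equation}
In particular, $S(G_{ij})=1+\av{n_{k_i}n_{k_j}}/N$ when $\nu=0$.

The function $z_j=y_j-1/M$ is constant on each cell. Equation~(\ref{rate}) gives
$\cA y_j=\Gamma_j-\Gamma y_j$, and $\Gamma_j^0=\Gamma^0y_j$ holds everywhere. Hence
$\cA z_j=-\eta z_j$. By the independence expressed in Eq.~(\ref{cells}), the dissipator
damps $\av{z_j(\hat k_1)}$ at the rate $\eta$ and $\av{z_i(\hat k_1)z_j(\hat k_2)}$ at the
rate $2\eta$. The kinetic energy commutes with both observables. For $V=\eta=0$ it follows
that $Y_{ij}$ is conserved. Since $y_j(0)=1/M$, its value is at least
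$\av{n_0(n_0-1)}_{t=0}/[M^2N(N-1)]$. Equations~(\ref{nu}) and (\ref{Sbragg}) now give
Eq.~(\ref{thermal}).

To include interactions, let $\osc A$ be the difference between the upper and lower ends
of the spectrum of a bounded Hermitian operator $A$. Subtracting the midpoints of the
spectra shows that $\|[A,B]\|\le\frac12\osc A\,\osc B$. An observable of one atom fails
to commute with at most $N-1$ pair potentials, and an observable of two atoms with at
most $2N-3$. The interaction thus changes $d\av A/dt$ by at most $\frac12U\osc A$ in the
first case and by at most $U\osc A$ in the second.

Both $z_j(\hat k_1)$ and $z_i(\hat k_1)z_j(\hat k_2)$ have norm and oscillation at most
one. Integrating their equations of motion gives
\begin{align}
|\av{z_j(\hat k_1)}|&\le e^{-\eta t}+U/2\eta,\nonumber\\
|\av{z_i(\hat k_1)z_j(\hat k_2)}|&\le e^{-2\eta t}+U/2\eta .
\end{align}
As $M\ge2$, this implies $|Y_{ij}-M^{-2}|\le2e^{-\eta t}+U/\eta$. Together with
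Eq.~(\ref{Sbragg}), this proves the second line of Eq.~(\ref{robust}).

For the first line, note that the background rate adds $\eta(\tau-\theta)\le\eta\tau$ to
$\cA\theta$, and that $0\le\theta\le3\tau/2$. The quantity $\bar\theta=\av\Theta/N$
therefore obeys
\begin{equation}
\frac{d\bar\theta}{dt}\le-\nu+\eta\tau+\tfrac34U\tau
\le-\frac{2\bar\theta}{3\tau}+(\eta+U)\tau .
\end{equation}
The claim follows by integration, using $\bar\theta(0)\le3\tau/2$ and
$\nu\le\bar\theta/\tau$. Finally, for $\eta=U^{2/3}\tau^{-1/3}$ and $U\tau\le1$ one has
$U\le\eta$. Then $\limsup_{t\to\infty}\nu\le3(U\tau)^{2/3}$, and the long-time error of
$s_{ij}$ is at most $(1+5\sqrt3)(U\tau)^{1/3}$.

\subsection*{Bilinear jump operators}

We prove Eq.~(\ref{bilinear}). Starting from the uniform BEC, only the mode $k=0$ and the
valleys are ever occupied. We restrict all operators to this finite-dimensional invariant
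space.

Convergence follows from an invariant-subspace argument in the spirit of
Ref.~\cite{Kraus}. Let $Q=1-\Pi$. Since $J\Pi=0$ and $[H,\Pi]=0$, the block
$\sigma=Q\varrho Q$ obeys the closed equation
\begin{equation}
\dot\sigma=-i[H,\sigma]+\sum_{j,\mu}\int\!dx\,
\Big(QJ\sigma J^\dagger Q-\tfrac12\{J^\dagger J,\sigma\}\Big),
\label{block}
\end{equation}
and its trace is nonincreasing. Suppose that the trace does not tend to zero. A limit
point of the time averages is then a nonzero stationary solution $\sigma_*\ge0$. The trace
of Eq.~(\ref{block}) gives $\sigma_*^{1/2}J^\dagger\Pi=0$ for all jumps. Its expectation
value in a vector $v=Qv\in\ker\sigma_*$ gives $\sigma_*^{1/2}J^\dagger v=0$. Thus
$\ker\sigma_*$ contains all dark states and is invariant under every $J^\dagger$.

For each remaining mode $k$ that is not dark, choose $j$ and $\mu$ with
$g_{j\mu}(k)\ne0$. The Fourier component
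$\int dx\,e^{i(k-k_j)\cdot x}J_{j\mu}^\dagger(x)$ is proportional to
\begin{equation}
\sum_q g_{j\mu}(k+q)\,u_j(k_j+q)\,\Phi^\dagger_{k+q}\Phi_{k_j+q}.
\end{equation}
The term $q=0$ is nonzero and moves an atom from $k_j$ to $k$. All other terms conserve
$\Nex$, because $g_{j\mu}$ vanishes on the dark modes. By induction on $\Nex$, the kernel
of $\sigma_*$ contains every Fock state, which is a contradiction. Hence
$\Tr Q\varrho\to0$. The block $\Pi\varrho\Pi$ is diagonal by translation invariance, and
its elements are nondecreasing, so $\varrho(t)$ converges to a mixture of dark Fock states.

It remains to bound the populations. Only the jumps with $\mu=0$ change
$(n_0,N_1,\dots,N_M)$. For a function $h$ of these numbers,
$\cD(h)=\sum_jr_j\,(h_{0\to j}-h)$, with the Bose-enhanced rates
\begin{equation}
r_j=\frac{\gamma}{M}\,n_0\Big[1+\sum_kp_j(k)\,n_k\Big].
\end{equation}
All operators here are diagonal in the momentum Fock basis. Since $p_j\le1/Z$, we have
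$r_j\ge wr$, where $r=\sum_lr_l$ and $w=1/(M+N/Z)$. For $i\neq j$, the choice
\begin{equation}
h=N_iN_j+w\,n_0(N_i+N_j)+w^2n_0(n_0-1)
\end{equation}
gives
\begin{align}
\cD(h)={}&(r_i-wr)\,[N_j+w(n_0-1)]\nonumber\\
&+(r_j-wr)\,[N_i+w(n_0-1)]\ \ge\ 0,
\end{align}
where we used that all rates vanish at $n_0=0$. Initially $h=w^2N(N-1)$, and in the final
state $h=n_{k_i}n_{k_j}$. This proves Eq.~(\ref{bilinear}).

\subsection*{Jump operators of strictly finite range}

We prove Eq.~(\ref{finite}). Let $F(q)$ be the Fourier transform of a smooth, even
probability density of compact support. It is real and rapidly decaying, with
$F(q)=1-O(q^2)$ and $|F(q)|<1$ for $q\ne0$. The functions
$e_\mu(q)=1-e^{iq_\mu/\kappa}F(q)$ are then such that $\sum_{\mu=1}^d|e_\mu|^2$ is bounded
above and below by positive multiples of $\min(1,q^2/\kappa^2)$. With a multi-index
$\mu=(\mu_1,\dots,\mu_M)$ we take
\begin{align}
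g_{j\mu}(k)&=\sqrt{\gamma w_j}\,\prod_{i=1}^Me_{\mu_i}(k-k_i),\nonumber\\
u_j(k)&\propto F(k-k_j)\prod_{i\ne j}\big[1-F(k-k_i)\big].
\end{align}
In real space these are finite convolutions of compactly supported kernels, so their range
is finite and independent of $L$. We take $L$ larger than the diameter of their supports.
After normalization, $u_j(k_i)=\epsilon_j\delta_{ij}$ with
$0<\epsilon_j\propto L^{-d/2}$. We fix the weights by $\sum_jw_j=1$ and by requiring
$w_j\epsilon_j^2\equiv\zeta$ to be the same for all $j$. They do not depend on $L$.

Now $\Gamma_j=w_j\Gamma$, and $\Gamma$ vanishes only at the dark momenta, where it does so
quadratically. With $p=\sum_jw_jp_j$, define
$\tau'=(M\zeta)^{-1}\sum_kp(k)/\Gamma(k)$, the sum running over the modes that are not
dark. The function $\theta=\tau'+1/\Gamma$, set to zero on the dark modes, has mean $\tau'$
with respect to $p$. Thus $d\av\Theta/dt=-\av{\Nex}$ as before. The function $p/\zeta$ is
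independent of $L$, decays rapidly, and equals one at each $k_j$. Hence $\tau'$ scales
with $L$ as in Eq.~(\ref{tau}), and $1/\Gamma=O(L^2)=O(\tau')$ off the dark modes. The
bounds (\ref{nu}) follow with $\tau'$ in place of $\tau$ and with different
$L$-independent constants. As in the bilinear case, $\varrho(t)$ converges to a mixture of
dark Fock states.

To find the Bragg peaks we use an almost conserved quantity. Abbreviating
$\phi_j=\Phi_{k_j}$ and $m_j=\phi_j^\dagger\phi_j$, let
\begin{equation}
W=(M-1)\sum_j\phi_j^{\dagger2}\phi_j^2-2\sum_{i\ne j}m_im_j .
\end{equation}
The operators $a_{j\mu}=\sqrt{w_j}\,a_\mu$ contain no dark modes. For any function $O$ of
the $m_j$, Eq.~(\ref{Heis}) therefore reduces to
\begin{gather}
\cD(O)=\sum_\mu\int dx\;a_\mu^\dagger\,\Delta_x(O)\,a_\mu,\nonumber\\
\Delta_x(O)=\sum_jw_j\,[\cT_{j,x}(O)-O].
\end{gather}
Up to an irrelevant phase, $\phi_j=\epsilon_jb_j(x)+c_j$, where $c_j$ and all $\phi_i$ with
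$i\ne j$ belong to modes orthogonal to $b_j(x)$. Expanding in $b_j(x)$ and applying
Eq.~(\ref{key}) gives $\cT_{j,x}(m_j)=m_j+\epsilon_j^2$ and
\begin{equation}
\cT_{j,x}(\phi_j^{\dagger2}\phi_j^2)
=\phi_j^{\dagger2}\phi_j^2+2\epsilon_j^2\,(m_j+c_j^\dagger c_j).
\end{equation}
With $N_D=\sum_jm_j$, it follows that
\begin{align}
\Delta_x(N_D)&=M\zeta,\nonumber\\
\Delta_x(W)&=2(M-1)\,\zeta\sum_j(c_j^\dagger c_j-m_j).
\end{align}
The orbitals of $c_j$ and $\phi_j$ have norm at most one and differ by a vector of norm
$\epsilon_j$. On states of at most $N$ atoms we thus have
$\|c_j^\dagger c_j-m_j\|\le2\epsilon N$, where $\epsilon=\max_j\epsilon_j$. Consequently,
\begin{equation}
\Big|\frac{d\av W}{dt}\Big|\le4(M-1)\,\epsilon N\,\frac{d\av{N_D}}{dt}.
\end{equation}
The dark modes are initially empty, so $|\av W|\le4(M-1)\epsilon N^2$ at all times. In the
final state $N_D=N$, and hence $W=(M-1)N(N-1)-(M+1)\sum_{i\ne j}m_im_j$. Using
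$S(G_{ij})-1=\av{m_im_j}/N$, we obtain Eq.~(\ref{finite}) with an error of at most
$4\epsilon=O(L^{-d/2})$.

\end{document}
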